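# A short proof of robust exponential mixing for geometric Lorenz flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Araújo and Varandas showed that an open set of geometric Lorenz flows is smoothly semi-conjugate to good hyperbolic skew-product semiflows, and deduced exponential decay of correlations. We give an elementary proof. It uses no linearization, invariant section theorem, hyperbolic times, slow recurrence or large deviations. We also show that the regularity in the original statement needs an arbitrarily small correction.

## 1. Statement and background

We write $X_t$ for the flow of $X$ and $\mathfrak X^s(M)$ for the space of $C^s$ vector fields on $M$. For non-integer $k$, $C^k$ is the Hölder class. The notation $a\lesssim b$ means $a\le Cb$, with $C$ independent of points, branches and iterates. A constant is *uniform* if it is also independent of $X$.

Let $k>1$ and $b=\min(k-1,1)$. Let $\Delta$ be a bounded open interval. Let $\mathcal H$ be a countable family of $C^k$ embeddings $h:\overline\Delta\to\overline\Delta$ such that the intervals $h(\Delta)$ *tile* $\Delta$: they are disjoint and cover it up to a null set. Put $F=h^{-1}$ on $h(\Delta)$.

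Let $\widehat F(x,y)=(Fx,G(x,y))$ be a map of $\widehat\Delta=\Delta\times(-1,1)$, and let $r(x)$ be a roof function with $\inf r>0$. Both are $C^k$ over each tile. The suspension semiflow on $\widehat\Delta_r=\{(x,y,t):0\le t<r(x)\}$ is a **good $C^k$ semiflow** if the following hold.

- **(G1)** $0<h'\le\lambda^{-1}<1$, $\ |\log h'(x)-\log h'(x')|\lesssim|x-x'|^b$, and $|\partial_yG|\le\frac12$.
- **(G2)** $|(r\circ h)'|\lesssim1$, and $\sum_h|h(\Delta)|\,e^{\sigma\sup r\circ h}<\infty$ for some $\sigma>0$.
- **(G3)** One cannot write $r=v+w\circ F-w$ with $w\in C^1(\Delta)$ and $v$ constant on tiles.
- **(G4)** $\widehat F$ preserves a probability $\eta=\int\eta_x\,d\nu(x)$, where $\nu$ is the absolutely continuous $F$-invariant probability and $\eta_x$ lives on the fibre over $x$. If $k\ge2$, then for open $V\subset\Delta$ and $u\in C^1(V\times(-1,1))$, the function $\bar u(x)=\int u\,d\eta_x$ is $C^1$, and $\sup|\bar u'|\lesssim\sup\|Du\|$.

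For $k\ge2$ this is a good hyperbolic skew-product semiflow in the sense of [AV, AGY]. For $k<2$ it is the Hölder variant used in [AM1, AT]. Let $\bar\eta$ be the normalization of $\eta\times\mathrm{Leb}$ on $\widehat\Delta_r$.

**Theorem.** *Let $M$ be a compact 3-manifold, $s\ge2$ an integer and $0<\varepsilon<1$. There is a nonempty open set $\mathcal U\subset\mathfrak X^2(M)$ of fields having a geometric Lorenz attractor in a trapping region $U$, with the following property.*

*Let $X\in\mathcal U$ be $C^m$, where $m\in\{2,\dots,s+1\}$, and put $k=m-\varepsilon$. Then a $C^k$ local diffeomorphism $\phi:\widehat\Delta_r\to U$ semi-conjugates a good $C^k$ semiflow to $X_t$. The measure $\mu=\phi_*\bar\eta$ is physical, and its basin has full volume in $U$.*

**Corollary.** *For every $X\in\mathcal U$ and $\alpha\in(0,1]$ there is $\gamma>0$ such that, for $t\geq0$,*
$$\Big|\int v\cdot w\circ X_t\,d\mu-\int v\,d\mu\int w\,d\mu\Big|\lesssim e^{-\gamma t}\|v\|_{C^\alpha}\|w\|_{C^\alpha}.$$

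### Relation to the original statement

The set $\mathcal U\cap\mathfrak X^s(M)$ is nonempty and open in $\mathfrak X^s(M)$. So we obtain the robust exponential mixing of [AV] for every $s\ge2$, with no loss. We also obtain Theorem A of [AV], with two corrections.

1. That theorem asserts a $C^s$ semi-conjugacy for every $C^s$ field in the open set, although its proof uses a linearization theorem that requires more derivatives. We obtain $C^s$ for $C^{s+1}$ fields and $C^{s-\varepsilon}$ for $C^s$ fields. We do not obtain $\varepsilon=0$. Section 8 shows that this endpoint fails densely in $\mathcal U\cap\mathfrak X^s(M)$, and arbitrarily near the model flow of [AV].
2. The image of $\phi$ is said there to contain a neighbourhood of the attractor. It cannot contain the singularity, since $X\circ\phi=\partial_t\phi\ne0$. It does have full $\mu$-measure, and almost every orbit in $U$ enters it.

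### Previous proofs

Butterley and Melbourne [BM] filled a gap in the original proof of (G4). Exponential mixing was then extended to the classical Lorenz attractor [AMV, AM1, AM2] and to open sets of singular-hyperbolic attracting sets [AT]. We do not reprove these extensions.

To my knowledge, all these proofs take their induced map from the hyperbolic-times constructions of [ALP, Go], together with an exponential slow recurrence theorem such as [Ar]. All pass from the semiflow model to decay of correlations by the criterion of Dolgopyat, Baladi–Vallée and Avila–Gouëzel–Yoccoz. We use that criterion in the same way, for the Corollary only.

### What is new

| Step | Earlier proofs | Here |
|---|---|---|
| Smooth stable foliation | Invariant section theory | One interpolation inequality |
| Passage near the singularity | Smooth linearization | Gronwall's inequality, which suffices because the weak stable eigenvalue is small |
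| Induced map and tail of $r$ | Hyperbolic times, slow recurrence, large deviations | One tiling whose lengths have summable $\theta$-th powers, $\theta<1$ |
| Non-integrability | Perturbation and persistence of the inducing scheme [AV], or double inducing [AMV] | Three tiles chosen in advance |
| Smooth disintegration | $C^1$ convergence of transfer operator iterates [BM] | Differentiation under an integral sign |

Several ideas are borrowed. Cross-sections made of strong stable leaves are used in [AV]. Lemma 3 is Williams' argument [W]. Our cells and one-step estimate come from billiards [CM], and the stopping procedure follows Young [Y]; see also [DHL, E]. The use of the infinite return time to obstruct a coboundary comes from [LMP, AMV]. The infinite product in Section 6 is Sinai's formula for densities on unstable curves.

The proof of the Theorem quotes only two results from ergodic theory. One is Birkhoff's theorem. The other is the following standard fact (see [AGY, §2.1] and [AM1, §2]).

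**Folklore theorem.** *Under (G1), $F$ has a unique absolutely continuous invariant probability $\nu$, and $\nu$ is ergodic. Its density is $b$-Hölder and bounded away from $0$, and is $C^1$ if $k\ge2$.*

## 2. The model and the stable foliation

We use the classical geometric Lorenz construction [GW]. Near the cube $Q=[-2,2]^3$ let
$$X^0=(x_1,\,-Kx_2,\,-x_3/5),\qquad K\text{ large}.$$
Orbits starting on $S=[-1,1]^2\times\{1\}$ with $x_1\ne0$ leave $Q$ through the faces $x_1=\pm2$. Two tubes bring them back, in bounded time, to a compact part of the interior of $S$.

The $x_2$-lines of $Q$ continue through the tubes as a smooth invariant foliation $\mathcal F$, whose leaves contract at rate $e^{-Kt}$. The motion transverse to $\mathcal F$ does not depend on $K$. We choose the tubes so that the return map is $(f_0(x),g_0(x,y))$, with $|\partial_yg_0|<\frac12$ and
$$f_0(x)=\operatorname{sgn}(x)\,\Theta(|x|^{1/5}),\qquad\Theta(z)=1.7z^5+0.1z-0.9 .$$
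This is possible because $\Theta$ is a diffeomorphism of $\mathbb R$. Note that $f_0'>1.7$ and $|f_0|\le0.9$.

Place this model in a ball of $M$ and extend it smoothly. Let $U$ be the usual compact trapping region, containing a neighbourhood of $S$. For $X$ near $X^0$ it is still trapping, and each orbit in $U$ either crosses $S$ or converges to the singularity. The set $\mathcal U$ will be a small $C^2$ neighbourhood of $X^0$.

Fix a small box neighbourhood $B$ of $S$, and put $W=\{x_2=0\}$.

**Lemma 1.** *Let $K$ be large and $\mathcal U$ small. Each $X\in\mathcal U$ has an invariant, uniformly exponentially contracted line field $E^s$ on $U$. There is a map $\pi=(\pi_1,\pi_3):B\to W$, equal to the identity on $W$, with $\ker D\pi=E^s$. It is $C^{m-\varepsilon}$ when $X$ is $C^m$ and $2\le m\le s+1$. It tends in $C^1$ to the orthogonal projection as $X\to X^0$ in $C^2$.*

*Proof.* For $X^0$, the time-$t$ action on the normal bundle of $\mathcal F$ and its inverse have norm $\lesssim e^{Lt}$, with $L\geq1$ independent of $K$. The derivative is block triangular, so also $\|DX^0_t\|\lesssim e^{Lt}$.

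Put $N=K/(4L)\geq 2$, $\Phi=X_T$ and $\Gamma=e^{2LT}$. Let $v^\perp$ be the component of $v$ normal to $\mathcal F$, and let $\mathcal C=\{v:|v^\perp|\le\kappa|v|\}$. Taking $T$ large and then $\kappa$ small, we have on $U$
$$\begin{gathered}\|D\Phi\|\le\Gamma;\qquad v\in\mathcal C\ \Rightarrow\ |D\Phi v|\le\Gamma^{-N}|v|;\\ v\notin\mathcal C\ \Rightarrow\ D\Phi v\notin\mathcal C\ \text{ and }\ |(D\Phi v)^\perp|\ge\Gamma^{-1}|v^\perp|.\end{gathered}\tag{1}$$
These hold for $X^0$ with room to spare, hence on $\mathcal U$.

Let $\mathcal F_n=\Phi^{-n}\mathcal F$. By (1), a vector tangent to $\mathcal F_n$ stays in $\mathcal C$ for $n$ steps, and shrinks by $\Gamma^{-N}$ at each step. In particular the leaves of $\mathcal F_n$ near $B$ are almost parallel to the $x_2$-axis. Let $\pi_n$ be the projection to $W$ along them.

For large $n$, the arc from $w$ to $\pi_n(w)$ is mapped by $\Phi^n$ into one chart of a fixed finite atlas for $\mathcal F$. If $p$ is the projection along $\mathcal F$ in that chart, then near $w$
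$$\pi_n=(p\circ\Phi^n|_W)^{-1}\circ p\circ\Phi^n .$$
By (1), the inverse here has derivative $\lesssim\Gamma^n$. The chain rule gives $\|\Phi^n\|_{C^m}\lesssim\Gamma^{mn}$. Hence
$$|D\pi_nv|\lesssim\Gamma^n|D\Phi^nv|,\qquad\|\pi_n\|_{C^m}\lesssim\Gamma^{C_mn},\tag{2}$$
where $C_m$ depends only on $m$.

Integrating the first bound along the leaf of $\mathcal F_{n+1}$ from $w$ to $\pi_{n+1}(w)$ gives $\|\pi_{n+1}-\pi_n\|_{C^0}\lesssim\Gamma^{(1-N)n}$. Now use the interpolation inequality
$$\|u\|_{C^{m-\varepsilon}}\lesssim\|u\|_{C^0}^{\varepsilon/m}\,\|u\|_{C^m}^{1-\varepsilon/m}.$$
If $N$ is large in terms of $s$ and $\varepsilon$, then $\pi_n$ converges geometrically in $C^{m-\varepsilon}$ to a map $\pi$.

For $m=2$ the constants are uniform. Each $\pi_n$ depends continuously on $X$, and is the orthogonal projection when $X=X^0$. This proves the last assertion of the lemma, and shows that $D\pi$ has rank two.

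Finally let $E^s=\{v:|D\Phi^nv|=O(\Gamma^{-Nn})\}$, a flow-invariant field of subspaces. It contains all limits of unit vectors tangent to $\mathcal F_n$. By (1) it lies in $\mathcal C$, so it is a uniformly contracted line field. By (2) it is the kernel of $D\pi$. ∎

## 3. The return map

Orbits starting in $B$ can leave $Q$ only through $x_1=\pm2$. They exit near the exit set of $X^0$ and return along a tube in bounded time. Both exits occur on the segment $S\cap W$. By connectedness, some point $(x_*,0,1)$ never leaves $Q$, and $x_*\to0$ as $X\to X^0$.

Put $I=[-1,1]$. We use the $C^k$ cross-section
$$\Sigma=\{\pi_3=1,\ |\pi_1-x_*|\le1,\ |x_2|\le1\},$$
with coordinates $(x,y)=(\pi_1-x_*,x_2)\in I^2$. Its *leaves* $x=\text{const}$ are tangent to $E^s$.

**Lemma 2.** *If $\mathcal U$ is small, the return map and return time to $\Sigma$ are defined and $C^k$ for $x\ne0$. They have the form $P(x,y)=(f(x),g(x,y))$ and $\tau(x)$. The image of $P$ is relatively compact in $(-1,1)^2$, and:*

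- **(L1)** $f'\ge\lambda:=\frac53$ *and* $f'(x)\gtrsim|x|^{-3/4}$.
- **(L2)** $1\lesssim\tau\lesssim\log f'$, *and* $\tau(x)\to\infty$ *as* $x\to0$.
- **(L3)** $|\tau'(x)|\lesssim|x|^{-4/3}$, *and on intervals* $J\not\ni0$,
$$\operatorname{osc}_J\log f'\lesssim|J|\operatorname{dist}(J,0)^{-4/3}+|fJ|^b.$$
- **(L4)** $|\partial_yg|\le\frac12$ *and* $|\partial_xg|\lesssim f'$.

In particular, $X$ is a geometric Lorenz flow.

*Proof.* Where $P$ is defined, $\partial_yP=DX_\tau\partial_y+(\partial_y\tau)X$. The vector $DX_\tau\partial_y$ lies in $E^s=\mathbb R\partial_y$, and $X$ is transverse to $\Sigma$. So $\partial_y\tau=0$ and $P$ preserves leaves. Since $\tau$ is locally constant on leaves, the returning points form an open and closed subset of each leaf.

We use the following cone fact twice. Let $D$ be a diagonal matrix whose first entry $a$ exceeds the others, and let $R>1$. If $\sup\|E(t)\|$ is small, then solutions of $\dot v=(D+E(t))v$ starting in the cone $|v|\le R|v_1|$ stay there, and satisfy $|\dot v_1/v_1-a|\le0.01$. Indeed, $|v|/|v_1|$ strictly decreases on the boundary of the cone.

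*Return time.* Apply the cone fact, with $D=\operatorname{diag}(1,-K,-\frac15)$, to the difference of the orbits of $(x_*+x,0,1)$ and $(x_*,0,1)$. For $x\ne0$ the first orbit must leave $Q$. At that moment the first coordinates differ by between $1$ and $4$. So, with uniform constants,
$$e^{-1.01\tau}\lesssim|x|\lesssim e^{-0.99\tau}.\tag{3}$$

*Expansion.* The bivector $\beta=\partial_xP\wedge X(P)$ is the image of $\partial_x\wedge X$ under $DX_\tau$. It satisfies
$$f'=\Omega_P(\beta),\qquad\text{where }\ \Omega=\frac{d\pi_1\wedge d\pi_3}{d\pi_3(X)}.$$
The form $\Omega$ is $b$-Hölder. Initially the bivector lies in a fixed half-cone around $-e_1\wedge e_3$. Apply the cone fact to bivectors, with $D=\operatorname{diag}(\frac45,1-K,-\frac15-K)$. On leaving $Q$ the bivector is still in this half-cone, and has norm $\gtrsim e^{0.79\tau}$.

For $X^0$ the tubes carry this closed half-cone into $\{\Omega>0\}$, because they preserve $\mathcal F$ and $\Theta'>0$. By compactness this persists uniformly on $\mathcal U$. Thus, with uniform constants,
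$$f'\asymp|\beta|\asymp|\partial_xP|\gtrsim e^{0.79\tau}\gtrsim|x|^{-3/4}.\tag{4}$$

Near $x=0$, the bounds $f'\ge\frac53$ and $|\partial_yg|\le\frac12$ follow from (3), (4) and the contraction of $E^s$. Elsewhere they follow from $C^1$ closeness to the model. This proves (L1), (L2) and (L4).

*Distortion.* Gronwall's inequality gives
$$\|DX_\tau\|\lesssim e^{1.01\tau},\qquad\|D^2X_\tau\|\lesssim e^{2.02\tau}.$$
Work on the straight segment $y=0$. Differentiating $\pi_3(X_\tau w)=1$ gives $|\tau'|\lesssim e^{1.01\tau}\lesssim|x|^{-4/3}$. Differentiating $\beta=DX_\tau e_1\wedge X(P)$ then gives $|\beta'|\lesssim e^{2.02\tau}$. By (3) and (4),
$$|\beta'|/|\beta|\lesssim e^{1.23\tau}\lesssim|x|^{-4/3}.$$
Finally, $\log f'=\log|\beta|+\log\Omega_P(\beta/|\beta|)$. By (4), the last term is Lipschitz in $\beta/|\beta|$ and $b$-Hölder in $P$, and $P(J\times\{0\})$ has length $\lesssim|fJ|$. This proves (L3). ∎

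## 4. Tiling

From now on $X$ is fixed and intervals are open. Put $c=f(0^+)$, $d=f(0^-)$ and $A=(0,d)$. Since $|f|<1$ and $f'\ge\frac53$, we have $c<-\frac23$ and $d>\frac23$, and then
$$f(c)<0<f(d)<d.\tag{5}$$

A *branch* is a continuous inverse $h:A\to I$ of some $f^n$, $n\ge1$. For any local inverse $h$ of $f^n$, put $\tau_h=\sum_{j<n}\tau\circ f^j\circ h$.

**Lemma 3.** *Every interval $J\subset I$ contains $h(A)$ for some branch $h$.*

*Proof.* We may assume $0\notin J$. If $0\notin fJ$, replace $J$ by $fJ$. Otherwise let $J'$ be the longer component of $fJ\setminus\{0\}$, and if $0\notin fJ'$, replace $J$ by $fJ'$.

Each replacement multiplies the length by at least $\lambda^2/2>1$, so eventually $0\in fJ'$. One endpoint of $fJ'$ is $c$ or $d$, so $fJ'$ contains $(c,0)$ or $A$. By (5), $f((c,0))\supset A$. ∎

**Lemma 4.** *Let $\Delta\Subset A$ be an interval. Every interval $J_0\subset I$ is tiled by intervals $h(\Delta)$, where the $h$ are branches satisfying, on $\Delta$,*
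$$|\log h'(x)-\log h'(x')|\lesssim|x-x'|^b,\qquad|\tau_h'|\lesssim1,\tag{6}$$
*and $\sum_h|h(\Delta)|^\theta<\infty$ for some $\theta<1$.*

*Proof.* **Cells.** Let $q$ be a large integer with $\delta:=q^{-2}<|J_0|$. Cut $I$ at $0$ and at the points $\pm i^{-2}$, $i\ge q$, and call the resulting intervals *cells*. For an interval $J$ put
$$Z(J)=\sum_{\text{cells }E\text{ meeting }J}\Big(\inf_{E\cap J}f'\Big)^{-3/4}.$$
If $|J|<\delta$, then $J$ lies in a single cell or in $(-2\delta,2\delta)$. In the second case (L1) gives $Z(J)\le C\sum_{i\ge q}i^{-9/8}$, with $C$ independent of $q$. We may therefore fix $q$ so that
$$Z(J)\le\lambda^{-3/4}\ \text{ if }|J|<\delta,\qquad Z(J)\le3\ \text{ always}.\tag{7}$$

**Distortion.** A *piece* is a pair $(\omega,n)$, with $\omega$ an interval, such that $\omega_j:=f^j\omega$ lies in a cell for each $j<n$. It is *long* if $|\omega_n|\ge\delta/3$.

Cells satisfy $|E|\lesssim\operatorname{dist}(E,0)^{3/2}$, and $|\omega_j|\le2\lambda^{j-n}$. So every piece satisfies
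$$\sum_{j<n}|\omega_j|\operatorname{dist}(\omega_j,0)^{-4/3}\lesssim\sum_{j<n}|\omega_j|^{1/9}\lesssim1.\tag{8}$$
By (L3), all the maps $f^{n-j}:\omega_j\to\omega_n$ have bounded distortion. If the piece is long, their inverses therefore have derivative $\lesssim|\omega_j|$. Using (L3) and (8) again, the inverse of $f^n|_\omega$ satisfies (6) on $\omega_n$.

**Growth.** Take a long piece $(\omega,n)$. Cut $\omega_n$ along the cells and apply $f$. Stop the images of length at least $\delta$, and repeat with the others.

A subinterval $J'\subset\omega_n$ created at step $j$ has length at most $2\prod(\inf f')^{-1}$, with one factor for each step. By (7), the intervals created at step $j$ satisfy $\sum|J'|^{3/4}\lesssim\lambda^{-3j/4}$. Hence almost every point is stopped. Pulling back with bounded distortion, we tile $\omega$ by pieces $(\omega',n')$ with
$$|\omega'_{n'}|\ge\delta,\qquad\sum_{\omega'}\big(|\omega'|/|\omega|\big)^{3/4}\lesssim1.\tag{9}$$

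**Return.** By Lemma 3 there is a finite set of branches $\ell$ such that every interval of length $\delta/3$ contains some $\ell(A)$. For each $\omega'$, choose one with $\ell(A)$ in the middle third of $\omega'_{n'}$. Declare $h(\Delta)$ a tile, where $h=(f^{n'}|_{\omega'})^{-1}\circ\ell$.

There are finitely many $\ell$, and $\Delta\Subset A$. So $h$ satisfies (6), and $|h(\Delta)|\gtrsim|\omega'|$. The two remaining intervals of $\omega'$ are long pieces, which we call *gaps*.

Let $p_i$ be the lengths, relative to $\omega$, of all the gaps so obtained. Then $\sum p_i\le1-\gamma_0$ and $\sum p_i^{3/4}\le C$, with $\gamma_0>0$ and $C$ independent of $\omega$. For $\theta<1$ close to $1$, Hölder's inequality gives
$$\sum p_i^\theta\le(1-\gamma_0)^{4\theta-3}\,C^{4-4\theta}=:\zeta<1 .$$

Start from the long piece $(J_0,0)$ and repeat the construction in every gap. The gaps of generation $j$ satisfy $\sum|\omega|^\theta\le\zeta^j|J_0|^\theta$, so the tiles have full measure. By (9), the tiles created directly from $\omega$ contribute $\lesssim|\omega|^\theta$ to $\sum|h(\Delta)|^\theta$. This sum is therefore finite. ∎

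## 5. Choice of the induced map

Lemma 4 tiles any interval, so we may prescribe finitely many tiles. We use this freedom to obtain (G3).

Choose a branch $\ell$ with $\ell(A)\Subset A$, and let $p$ be its fixed point. The functions $\tau_{\ell^n}'=\sum_{j<n}(\tau_\ell\circ\ell^j)'$ converge locally uniformly on $A$. Let $u\in C^1(A)$ be a primitive of the limit.

By (5) there is $a\in A$ with $f(a)=0$. As $x\uparrow a$, we have $fx\uparrow0$, $f^2x\uparrow d$ and $f^3x\to f(d)\in A$. So by (L2),
$$\psi:=\tau+\tau\circ f+\tau\circ f^2+u-u\circ f^3\longrightarrow\infty .$$
Hence $\psi'\ne0$ on some interval $J$ just left of $a$. Since $f^3$ is expanding, we can shrink $J$ so that $\overline J$, $\overline{f^3J}$ and $\{p\}$ are disjoint subsets of $A$.

Now choose three branches:

- $h_1$ with $h_1(A)\subset f^3J$, given by Lemma 3;
- $h_2=(f^3|_J)^{-1}\circ h_1$;
- $h_0$, a power of $\ell$ so high that $h_0(A)$ misses $J\cup f^3J$.

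Let $\Delta\Subset A$ be an interval containing the closures of their three images. Take $h_0(\Delta),h_1(\Delta),h_2(\Delta)$ as tiles, and tile the finitely many remaining intervals of $\Delta$ by Lemma 4. This defines $\mathcal H$ and $F$. If $h\in\mathcal H$ inverts $f^n$, put $r\circ h=\tau_h$ and $\widehat F=P^n$ over $h(\Delta)$.

**(G1) and (G2).** The derivative bounds are (L1), (L4) and (6). By (L2), $\tau_h\lesssim\log(1/h')$. So for small $\sigma$,
$$e^{\sigma\,r\circ h}\le(h')^{\theta-1}\lesssim|h(\Delta)|^{\theta-1}.\tag{10}$$
The exponential tail follows from $\sum|h(\Delta)|^\theta<\infty$.

**(G3).** We have $\tau_{h_0^n\circ h_i}=\tau_{h_0^n}\circ h_i+\tau_{h_i}$. Hence, uniformly on $\overline\Delta$,
$$\big(\tau_{h_0^n\circ h_2}-\tau_{h_0^n\circ h_1}\big)'\longrightarrow\big(u\circ h_2+\tau_{h_2}-u\circ h_1-\tau_{h_1}\big)'=(\psi\circ h_2)'.\tag{11}$$
The limit vanishes nowhere. If $r=v+w\circ F-w$ as in (G3), the left side would equal $(w\circ h_0^n\circ h_1-w\circ h_0^n\circ h_2)'$, which tends to $0$. So (G3) holds.

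## 6. The invariant measure

**(G4).** Let $\rho$ be the density of $\nu$, and put $p_h=h'\cdot(\rho\circ h)/\rho$. Then $\sum_hp_h=1$.

For $\mathbf h=(h^{(1)},h^{(2)},\dots)\in\mathcal H^{\mathbb N}$ and $x\in\Delta$, write $x_0=x$ and $x_j=h^{(j)}(x_{j-1})$. Let $\mathbb P_x$ be the probability on $\mathcal H^{\mathbb N}$ that gives a cylinder of length $n$ the mass $\prod_{j\le n}p_{h^{(j)}}(x_{j-1})$.

Fix $o\in\Delta$. The functions $\log p_h$ have bounded $b$-Hölder constants, and $|dx_j/dx|\le\lambda^{-j}$. So the product
$$R(x,\mathbf h)=\prod_{j\ge1}\frac{p_{h^{(j)}}(x_{j-1})}{p_{h^{(j)}}(o_{j-1})}$$
converges uniformly, and $\mathbb P_x=R(x,\cdot)\,\mathbb P_o$. If $k\ge2$, termwise differentiation of $\log R$ shows that $R$ is $C^1$ in $x$, with $|\partial_xR|\lesssim1$.

By contraction of the fibres, $\gamma_{\mathbf h}(x)=\lim_n\widehat F^n(x_n,0)$ exists and lies over $x$. The map $P$ acts on slopes by
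$$\xi\mapsto\partial_xg/f'+(\partial_yg/f')\,\xi .$$
By (L4), the slope of the $n$-th approximating curve is thus a sum whose $j$-th term is $O(2^{-j})$. That term depends continuously on the last $j$ points of the $P$-orbit, and these converge uniformly as $n\to\infty$. So $\gamma_{\mathbf h}$ is $C^1$, with $|\gamma_{\mathbf h}'|\lesssim1$.

Let $\eta_x$ be the law of $\gamma_{\mathbf h}(x)$ under $\mathbb P_x$. Conditioning on $h^{(1)}$ gives $\eta_x=\sum_hp_h(x)\,\widehat F_*\eta_{h(x)}$. Hence $\eta=\int\eta_x\,d\nu$ is invariant. Moreover
$$\bar u(x)=\int u(\gamma_{\mathbf h}(x))\,R(x,\mathbf h)\,d\mathbb P_o(\mathbf h).$$
For $k\ge2$ we differentiate under the integral. Since $\int\partial_xR\,d\mathbb P_o=0$,
$$\bar u'(x)=\int\Big(Du(\gamma_{\mathbf h}(x))\,\gamma_{\mathbf h}'(x)\,R+\big[u(\gamma_{\mathbf h}(x))-u(x,0)\big]\,\partial_xR\Big)\,d\mathbb P_o .$$
This is continuous in $x$ and is $O(\sup\|Du\|)$, which proves (G4).

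**The semi-conjugacy.** Regard $\widehat\Delta$ as a subset of $\Sigma$, and put $\phi(w,t)=X_t(w)$. This is a $C^k$ local diffeomorphism, because $\Sigma$ is $C^k$ and transverse to $X$. It is a semi-conjugacy, because $X_{r(x)}(x,y)=\widehat F(x,y)$. So $\mu=\phi_*\bar\eta$ is invariant, and is therefore carried by the attractor.

**The basin.** Let $v$ be continuous on $M$. Its upper and lower forward time averages are flow-invariant and constant on leaves of $\Sigma$. They thus define $F$-invariant functions on $\Delta$, which are constant almost everywhere. By Birkhoff's theorem for $\mu$, both constants equal $\int v\,d\mu$.

Lemma 4 with $J_0=(-1,1)$ extends this to almost every leaf of $\Sigma$. Every orbit in $U$ outside the stable manifold of the singularity meets $\Sigma$. So the averages converge to $\int v\,d\mu$ almost everywhere in $U$. Taking $v$ in a countable dense set completes the proof of the Theorem. ∎

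## 7. Proof of the Corollary

Let $O=\{(x,t):x\in\bigcup h(\Delta),\ 0<t<r(x)\}$. Consider functions $V(x,y,t)$ that vanish when $(x,t)$ is outside a compact subset of $O$. Let $\|V\|$ be the sum of the Lipschitz norms of $V$, $\partial_tV$ and $\partial_t^2V$. We use the following special case of [AM1, Theorem 3.3]. For $k\ge2$ one may instead use [AGY, Theorem 2.7], as in [AV].

**Criterion.** *Assume (G1) and (G2), and put $r_n=\sum_{j<n}r\circ F^j$. Suppose there is $D>0$ such that, for all large $n$, two inverse branches $H_1,H_2$ of $F^n$ satisfy $|(r_n\circ H_1-r_n\circ H_2)'|\ge D$ on $\Delta$. Then for some $\gamma_1>0$, the time-$t$ correlation under $\bar\eta$ of any two such functions $V_1,V_2$ is $O(e^{-\gamma_1t}\|V_1\|\|V_2\|)$.*

The hypothesis holds by (11). Since $D\phi$ is unbounded, we truncate the observables before applying it.

For small $\delta$, take a smooth cutoff $0\le\chi(x,t)\le1$ with $\|\chi\|_{C^3}\lesssim\delta^{-3}$. We require that it equal $1$ at points of $O$ farther than $\delta$ from $\partial O$, and vanish within $\delta/2$ of the complement of $O$. By (G2), (10) and Lemma 4, for some $\gamma_2>0$,
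$$\bar\eta\{\chi\ne1\}\lesssim\sum_h\min(\delta,|h(\Delta)|)\,\sup r\circ h\lesssim\delta^{\gamma_2}.$$
The support of $\chi$ lies over tiles of length at least $\delta$. There (10) gives $t\lesssim\log(1/\delta)$, so $\|D\phi\|\lesssim\delta^{-C}$.

Let $\|v\|_{C^\alpha}\le1$, and let $v_\delta$ be its mollification at scale $\delta$. Then $V=\chi\cdot(v_\delta\circ\phi)$ is bounded independently of $\delta$, and is within $O(\delta^\alpha+\delta^{\gamma_2})$ of $v\circ\phi$ in $L^1(\bar\eta)$. Also $\|V\|\lesssim\delta^{-C'}$, because $\partial_t^j(v_\delta\circ\phi)=(X^jv_\delta)\circ\phi$ and $X$ is $C^2$.

Treat $w$ in the same way. The correlation of $v$ and $w$ is then
$$\lesssim\delta^\alpha+\delta^{\gamma_2}+\delta^{-2C'}e^{-\gamma_1t}.$$
Take $\delta=e^{-\gamma_1t/(2C'+1)}$. ∎

## 8. Why $\varepsilon=0$ fails

This section is not used above. Both here and in [AV], the surface $\phi(\widehat\Delta\times\{0\})$ is transverse to the flow and tangent to $E^s$.

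**Proposition.** *For a $C^s$-dense set of $X\in\mathcal U\cap\mathfrak X^s(M)$, no $C^s$ surface in $U$ is transverse to $X$ and tangent to $E^s$.*

*Proof.* Take a $C^\infty$ field $Y\in\mathcal U$. Its section $\Sigma$ and return data $P,\tau$ are $C^s$. Let $\varrho$ be a small $C^s$ function on $\Sigma$, supported in a fixed compact neighbourhood of the image of $P$. Rescaling $Y$ in a flow box over $\Sigma$ gives a $C^s$-close field $X$ with the same return map and with return time $\tau+\varrho$.

Suppose $X$ has a surface as in the statement. After flowing, a piece of it is a graph $\{X_{\vartheta(w)}w\}$ over a rectangle in $\Sigma$, with $\vartheta\in C^s$. Its strong stable arcs lie over leaves of $\Sigma$, and points on one arc reach $\Sigma$ at asymptotically equal times. So, for $x$ outside the countable set of preimages of $0$,
$$\vartheta(x,y)-\vartheta(x,y')=D_\varrho(x):=\sum_{j\ge0}\big[\varrho(P^j(x,y))-\varrho(P^j(x,y'))\big].$$
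Consequently the difference quotients
$$L_e\varrho=e^{-s}\sum_{i=0}^s(-1)^i\binom si D_\varrho(x_0+ie)$$
stay bounded as the step $e$ tends to $0$, provided the points $x_0+ie$ avoid that countable set.

Fix a periodic point of $f$ in $A$. Its non-periodic preimages $x_0$ are countable, and dense by Lemma 3. We claim that for each such $x_0$ and all rational $y\ne y'$, the norms of the functionals $L_e$ are unbounded as $e\to0$. The Banach–Steinhaus and Baire theorems then rule out the surface for generic $\varrho$.

Fix $n\ge1$ and put $w_n=P^n(x_0,y)$. The orbits of $(x_0,y)$ and $(x_0,y')$ converge to a periodic orbit of $P$. Since $P$ is injective and $x_0$ is not periodic, $w_n$ is at positive distance from all other points of these two orbits. Put
$$\delta=\tfrac12\,e\,(f^n)'(x_0),\qquad\varrho(w)=\delta^s\chi\big((w-w_n)/\delta\big),$$
where $\chi$ is a bump function on the unit disc with $\chi(0)=1$. Then $\|\varrho\|_{C^s}\lesssim1$ and $D_\varrho(x_0)=\delta^s$.

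Now let $x=x_0+ie$ with $1\le i\le s$. The two orbits over $x$ follow those over $x_0$, and miss the support of $\varrho$, until $f$ has expanded by a factor of order $1/\delta$. By (1) the periodic orbit contracts area, so by then the two orbits are $o(\delta)$ apart. The remaining terms of $D_\varrho(x)$ sum to at most $\operatorname{Lip}(\varrho)\,o(\delta)=o(\delta^s)$.

Thus $L_e\varrho\to\big((f^n)'(x_0)/2\big)^s$ as $e\to0$. Since $n$ is arbitrary, the claim follows. ∎

The proof used only a $C^s$ skew-product section for $Y$, dense preimages, and an area-contracting periodic orbit. The model flow of [AV] has all three, so the same obstruction occurs in each of its $C^s$ neighbourhoods.

## References

- **[AGY]** A. Avila, S. Gouëzel, J.-C. Yoccoz, *Exponential mixing for the Teichmüller flow*, Publ. Math. IHÉS 104 (2006).
- **[ALP]** J. F. Alves, S. Luzzatto, V. Pinheiro, *Lyapunov exponents and rates of mixing for one-dimensional maps*, Ergodic Theory Dynam. Systems 24 (2004).
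- **[AM1]** V. Araújo, I. Melbourne, *Exponential decay of correlations for nonuniformly hyperbolic flows with a $C^{1+\alpha}$ stable foliation, including the classical Lorenz attractor*, Ann. Henri Poincaré 17 (2016).
- **[AM2]** V. Araújo, I. Melbourne, *Existence and smoothness of the stable foliation for sectional hyperbolic attractors*, Bull. London Math. Soc. 49 (2017).
- **[AMV]** V. Araújo, I. Melbourne, P. Varandas, *Rapid mixing for the Lorenz attractor and statistical limit laws for their time-1 maps*, Comm. Math. Phys. 340 (2015).
- **[Ar]** V. Araújo, *Large deviations bound for semiflows over a non-uniformly expanding base*, Bull. Braz. Math. Soc. 38 (2007).
- **[AT]** V. Araújo, E. Trindade, *Robust exponential mixing and convergence to equilibrium for singular-hyperbolic attracting sets*, arXiv:2012.13183.
- **[AV]** V. Araújo, P. Varandas, *Robust exponential decay of correlations for singular-flows*, Comm. Math. Phys. 311 (2012); erratum, 341 (2016).
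- **[BM]** O. Butterley, I. Melbourne, *Disintegration of invariant measures for hyperbolic skew products*, Israel J. Math. 219 (2017).
- **[CM]** N. Chernov, R. Markarian, *Chaotic Billiards*, Amer. Math. Soc., 2006.
- **[DHL]** K. Díaz-Ordaz, M. Holland, S. Luzzatto, *Statistical properties of one-dimensional maps with critical points and singularities*, arXiv:0709.1723.
- **[E]** P. Eslami, *Inducing schemes for multi-dimensional piecewise expanding maps*, arXiv:2002.06679.
- **[Go]** S. Gouëzel, *Decay of correlations for nonuniformly expanding systems*, Bull. Soc. Math. France 134 (2006).
- **[GW]** J. Guckenheimer, R. F. Williams, *Structural stability of Lorenz attractors*, Publ. Math. IHÉS 50 (1979).
- **[LMP]** S. Luzzatto, I. Melbourne, F. Paccaut, *The Lorenz attractor is mixing*, Comm. Math. Phys. 260 (2005).
- **[W]** R. F. Williams, *The structure of Lorenz attractors*, Publ. Math. IHÉS 50 (1979).
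- **[Y]** L.-S. Young, *Statistical properties of dynamical systems with some hyperbolicity*, Ann. of Math. 147 (1998).
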